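# Random cacti and the exact law of the Beta$(2-\alpha,\alpha)$-coalescent tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the jump chain of the Beta$(2-\alpha,\alpha)$-coalescent, for every $\alpha\in(0,2]$, by cutting the edges of a random recursive cactus. We then compute the Green function of the coalescent on set partitions, which extends formulas of Kingman and of Bolthausen and Sznitman to the whole family. Four applications follow. The groups that successively join a given lineage obey the Ewens sampling formula with parameter $\alpha$, and this property characterizes the family among $\Lambda$-coalescents. The law of the set of records is identified, and so is the law of the block sizes in the last coalescence. The mean and the covariances of the site frequency spectrum are obtained explicitly for every sample size.

## 1. Introduction

The Beta$(2-\alpha,\alpha)$-coalescent is the standard model for a genealogy with multiple mergers. For a sample of size $n$, it is the Markov chain $\Pi^n$ on the partitions of $[n]=\{1,\dots,n\}$ that starts from the singletons and in which, when there are $j$ blocks, any $k\ge2$ of them merge at rate

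$$
\lambda_{j,k}=\int_{[0,1]}x^{k-2}(1-x)^{j-k}\,\Lambda(dx)=\frac{(2-\alpha)_{k-2}\,(\alpha)_{j-k}}{(j-1)!}.\tag{1.1}
$$

Here $\Lambda$ is the Beta$(2-\alpha,\alpha)$ distribution and $(x)_m=x(x+1)\cdots(x+m-1)$. We allow $\alpha=2$, for which $\Lambda=\delta_0$.

Two members of the family are classically solvable: Kingman's coalescent ($\alpha=2$) and the Bolthausen–Sznitman coalescent ($\alpha=1$). The jump chain of the first arises by contracting the edges of a randomly labelled path, and that of the second by cutting the edges of a random recursive tree. In both cases there is a formula for the probability of visiting a given partition. *Our first aim is a construction and a formula that hold for every $\alpha$.*

The chains $\Pi^n$ are the restrictions of one coalescent on the positive integers. In this natural coupling, let $T_j$ be the time at which $j$ enters the block of $1$. The depth of $\Pi^n$ is $\tau^n=\max_{j\le n}T_j$, and

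$$\mathcal T=\{n\ge2:\tau^n>\tau^{n-1}\}$$

is the set of records studied by Hénard [15]. For $1\le b<n$, let $\ell_{n,b}$ be the time integral of the number of blocks of size $b$ in $\Pi^n$. Up to the mutation rate, $\mathbb E\ell_{n,b}$ is the mean number of mutations carried by exactly $b$ sampled individuals, known as the site frequency spectrum. *Our second aim is to describe these quantities, and the last coalescence, exactly and at finite $n$.*

The construction uses the following object. A *cactus* on a finite set of integers arranges some of them from left to right on a line, called the *stem*, and the others on oriented cycles. Each cycle hangs from a vertex, its *base*, which does not belong to the cycle and is smaller than all its members. Edges join consecutive vertices of the stem or of a cycle. A cycle of length $m$ has $m$ edges, and is a loop if $m=1$. A cactus with $n$ vertices therefore has $n-1$ edges. The *descendants* of a vertex are the members of the cycles based at it, together with their descendants. When $\alpha\le1$, we require the stem to consist of the smallest vertex alone.

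An edge is *cut* as follows.

- If $\alpha\le1$, the cycle containing the edge, with the descendants of its members, is absorbed by its base.
- If $\alpha>1$ and the edge joins $v<u$, then $u$ and its descendants are absorbed by $v$. The edge is contracted, so the other edge at $u$, if any, now ends at $v$. If the edge is a loop at $u$, then $u$ and its descendants are absorbed by the base of the loop.

Absorbed vertices leave the cactus, and their blocks merge with the block of the absorbing vertex. For example, let $\alpha>1$ and take the stem $3-1-2$, a cycle $(4\;6)$ based at $2$, and a loop $(5)$ based at $4$. Cutting either edge of the cycle merges $\{4,6\}$ and turns the cycle into a loop. Cutting the edge $1-2$ merges $\{1,2,4,5,6\}$.

Our main result, Theorem 2.2, says that cutting uniformly chosen edges of a suitable random cactus produces the jump chain of $\Pi^n$. If each edge is cut at rate one, the transition probabilities have an explicit product form (Theorem 2.3). This gives the hitting probabilities and the Green function of $\Pi^n$ itself. We do not obtain a closed formula for the law of $\Pi^n(t)$ at a fixed time of the original clock when $\alpha\ne1$.

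We now place these results among earlier ones. The $\Lambda$-coalescents were introduced by Pitman [22] and Sagitov [25]. The formulas for $\alpha=2$ and $\alpha=1$ go back to [18] and [7], and Kukla and Pitters [19] give the Green matrices in these two cases. The idea of producing a coalescent by cutting a random combinatorial object is due to Goldschmidt and Martin [14], for $\alpha=1$. Abraham and Delmas [1, 2] treated $\alpha\in(0,1/2]$ by pruning stable Galton–Watson trees, also up to a change of clock. Pitters [24] obtained the arcsine coalescent, which lies outside our family, from preferential attachment trees. We know of no earlier construction of this kind for $\alpha\in(1/2,1)\cup(1,2)$.

The link between the Beta family and stable branching processes was found in [5]. For $\alpha\in(1,2)$, Berestycki, Berestycki and Schweinsberg [3, 4] developed it further and obtained the block frequencies of the infinite coalescent when it has $k$ blocks. The Galton–Watson process of Section 2.2 appears in their work. Hénard [15] observed that the rates of the fixation line factorize for this family. He deduced the marginal probabilities $\mathbb P(n\in\mathcal T)$ and the limit law of the number of blocks in the last coalescence; see also Möhle [20], and [16] for general $\Lambda$. His factorization concerns numbers of blocks, and our starting point is to lift it to partitions. For the site frequency spectrum, exact formulas were known for $\alpha=2$ [13] and $\alpha=1$ [17]. Other values of $\alpha$ have been handled by recursions and matrix algorithms [6, 27].

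Section 2 contains the counting lemma behind the construction, the product formula, and a growth rule that realizes the natural coupling. Section 3 treats in turn the block containing $1$, the set of records, the last coalescence and the site frequency spectrum. One contour computation is left to the Appendix.

## 2. The random cactus

*Conventions*: throughout, $\alpha\in(0,2]$, and we set

$$\beta=\alpha-1,\qquad \sigma=|\alpha-1|,\qquad \varphi_k=\alpha\,(2-\alpha)_{k-2}\quad(k\ge2).$$

An expression that is indeterminate at $\beta=0$ is read as its limit.

The total jump rate of $\Pi^n$ from a state with $j$ blocks is $\Lambda_j=(\alpha)_{j-1}/(\alpha\,(j-2)!)$; see [15, Section 2.3]. The *retimed coalescent* $\widehat\Pi^n$ has the same jump chain as $\Pi^n$, but leaves such a state at rate $j-1$. By (1.1), its merger rates are

$$
\widehat\lambda_{j,k}=\varphi_k\,\frac{(\alpha)_{j-k}}{(\alpha)_{j-1}}.\tag{2.1}
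$$

One recovers $\Pi^n$ by multiplying the time spent with $j$ blocks by $(j-1)/\Lambda_j$. For $\alpha=1$ the two processes coincide.

### 2.1. A counting lemma, and the construction

Give a cactus $\omega$ with $n$ vertices and $c$ cycles the weight

$$w(\omega)=(1-\sigma)^{c}\,\sigma^{\,n-1-c},$$

with $0^0=1$. The largest vertex is never a base. Hence each cactus with $n+1$ vertices arises in exactly one way by adding its largest vertex to a cactus with $n$ vertices. The new vertex may:

- form a loop based at one of the $n$ vertices, which multiplies the weight by $1-\sigma$;
- subdivide one of the $n-1$ edges, which multiplies it by $\sigma$;
- if $\alpha>1$, extend the stem at one of its two ends, which multiplies it by $\sigma$.

The factors of the first two kinds add up to $n-\sigma$, and all of them add up to $n-1+\alpha$. The total weight on $n$ vertices is therefore $(\alpha)_{n-1}$. The *random cactus* has law $w(\omega)/(\alpha)_{n-1}$. It can be grown by choosing each insertion with probability proportional to its factor. For $\alpha=1$ it is the random recursive tree, the base of a loop playing the role of the parent. For $\alpha=2$ it is a uniformly labelled path.

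**Lemma 2.1.** *Let $U$ be a finite set of integers, let $S\subset U$ have $k\ge2$ elements, and put $v=\min S$. Fix a cactus $\omega'$ on $(U\setminus S)\cup\{v\}$. Consider the pairs $(\omega,e)$, with $\omega$ a cactus on $U$ and $e$ an edge of $\omega$, such that cutting $e$ merges exactly $S$ and leaves $\omega'$. The sum of $w(\omega)$ over these pairs is $\varphi_k\,w(\omega')$.*

*Proof.* Suppose first that $\alpha>1$, and let $u$ be the second smallest element of $S$. A pair is specified by two independent choices.

The first is the position of $u$ and $e$. The vertex $u$ may sit just before or just after $v$ on the stem or cycle of $v$, with $e$ the edge between them on that side. It may also form a loop $e$ based at $v$. If $v$ is alone on its cycle in $\omega'$, the first two options give the same cactus but different edges, so they are still distinct pairs. The total factor is $2\sigma+(1-\sigma)=\alpha$.

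The second choice is the arrangement of $S\setminus\{u,v\}$ as descendants of $u$. Inserting these vertices in increasing order gives the factor

$$\prod_{m=1}^{k-2}(m-\sigma)=(2-\alpha)_{k-2}.$$

Suppose now that $\alpha\le1$. A pair is an arrangement of $S\setminus\{v\}$ into one cycle based at $v$, with a marked edge, and the descendants of its members. Insert the vertices in increasing order. The first forms a marked loop, with factor $1-\sigma=\alpha$. Once $m$ vertices are in place, they carry $m$ edges. If the marked edge is subdivided, either half may keep the mark. The next insertion thus has total factor $m(1-\sigma)+(m+1)\sigma=m+\sigma$. Every marked arrangement is produced exactly once, and

$$\alpha\prod_{m=1}^{k-2}(m+\sigma)=\alpha\,(2-\alpha)_{k-2}.\qquad\square$$

**Theorem 2.2.** *Equip the edges of the random cactus on $[n]$ with independent exponential clocks of rate one. Cut each edge when its clock rings, if it is still present. The resulting partition-valued process has the law of $\widehat\Pi^n$. In particular, its jump chain is that of the Beta$(2-\alpha,\alpha)$-coalescent.*

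*Proof.* The first clock rings after an exponential time of rate $n-1$, on a uniformly chosen edge. The time is independent of the cactus and the edge. By Lemma 2.1, the first cut merges a given set of size $k$ and leaves a given cactus $\omega'$ with probability

$$
\frac{\varphi_k\,w(\omega')}{(n-1)(\alpha)_{n-1}}=\frac{\widehat\lambda_{n,k}}{n-1}\cdot\frac{w(\omega')}{(\alpha)_{n-k}}.
$$

So the first jump has the required law. Given this jump, what remains is a random cactus on the $n-k+1$ block minima. By lack of memory, its edges carry independent exponential clocks. Induction on $n$ completes the proof. $\square$

### 2.2. The transition probabilities

Define

$$
A(z)=\frac{(1-z)^{-\beta}-1}{\beta},\qquad
f_t(z)=1-\bigl(1+\beta e^{-t}A(z)\bigr)^{-1/\beta}=\sum_{m\ge1}p_m(t)z^m,\tag{2.2}
$$

so that $A(f_t(z))=e^{-t}A(z)$. Each $p_m(t)$ is a polynomial in $e^{-t}$. The binomial theorem gives

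$$
\varphi(z):=\sum_{k\ge2}\varphi_k\frac{z^k}{k!}=z+\frac{(1-z)^\alpha-(1-z)}{\beta}=z-\frac{A(z)}{A'(z)}.\tag{2.3}
$$

Thus $f_t$ is the generating function at time $t$ of the continuous-time Galton–Watson process with offspring generating function $\varphi$. The offspring number is distributed as one plus a jump of the fixation line of [15].

**Theorem 2.3.** *Let $\pi$ be a partition of $[n]$ with block sizes $n_1,\dots,n_k$. For $t>0$,*

$$
\mathbb P\bigl(\widehat\Pi^n(t)=\pi\bigr)=e^{t}\,\frac{(\alpha)_{k-1}}{(\alpha)_{n-1}}\prod_{i=1}^k n_i!\,p_{n_i}(t).\tag{2.4}
$$

*Given this event, the histories of the $k$ blocks are independent retimed coalescents, each conditioned to reach a single block by time $t$.*

*For $k\ge2$, the expected time that the original coalescent $\Pi^n$ spends at $\pi$ is*

$$
G(\pi)=\frac{\alpha\,(k-1)!}{(\alpha)_{n-1}}\int_0^\infty e^t\prod_{i=1}^k n_i!\,p_{n_i}(t)\,dt,\tag{2.5}
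$$

*and $\Pi^n$ visits $\pi$ with probability $\Lambda_kG(\pi)$.*

For $\alpha=1$ we have $f_t(z)=1-(1-z)^{e^{-t}}$, and (2.4) is the formula of Bolthausen and Sznitman. For $\alpha=2$ we have $p_m(t)=e^{-t}(1-e^{-t})^{m-1}$, and we recover Kingman's formula

$$\Lambda_kG(\pi)=\frac{k!\,(k-1)!\,(n-k)!}{n!\,(n-1)!}\prod_i n_i!\,.$$

*Proof of Theorem 2.3.* Consider a history on $[0,t]$ that ends at $\pi$. Index its mergers by $v$, and let merger $v$ involve $d_v$ blocks at time $t_v$. The ratios in (2.1) telescope along the history. The integral of the total jump rate over $[0,t]$ equals $(k-1)t+\sum_v(d_v-1)t_v$. The density of the history, with respect to Lebesgue measure on the merger times, is therefore

$$
\frac{(\alpha)_{k-1}}{(\alpha)_{n-1}}\,e^{-(k-1)t}\prod_v\varphi_{d_v}\,e^{-(d_v-1)t_v}.\tag{2.6}
$$

Up to a null set, a history ending at $\pi$ is an arbitrary family of histories, one for each block of $\pi$, each of which merges that block completely by time $t$. The product in (2.6) factorizes over this family. This proves the assertion on conditional independence.

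Let $e^th_m(t)$ be the total mass of the product in (2.6) over the histories that merge $m$ given points by time $t$. In particular $h_1(t)=e^{-t}$. We have obtained (2.4) with $h_m(t)$ in place of $m!\,p_m(t)$. The forward equation at the one-block partition then reads

$$
\frac{d}{dt}\bigl(e^th_n(t)\bigr)=e^t\sum_{\pi:\,k\ge2}\varphi_k\prod_{i=1}^kh_{n_i}(t).
$$

By Faà di Bruno's formula, the formal series $g_t(z)=\sum_mh_m(t)z^m/m!$ satisfies $\partial_tg_t=\varphi(g_t)-g_t$ and $g_0(z)=z$. By (2.3), $\partial_tA(g_t)=-A(g_t)$. Hence $g_t=f_t$, which proves (2.4).

Finally, integrate (2.4) over $t$ and multiply by $(k-1)/\Lambda_k=\alpha(k-1)!/(\alpha)_{k-1}$ to get (2.5). A visit to $\pi$ has mean duration $1/\Lambda_k$, which gives the hitting probability. $\square$

**Remark 2.4.** In (2.6) with $k=1$, the parameter enters only through $\prod_v\varphi_{d_v}/(\alpha)_{n-1}$. Up to a factor free of $\alpha$, this is therefore the likelihood of the tree topology, whether or not the order of the mergers is observed. The numbers of mergers of each size form a sufficient statistic for $\alpha$. This remains true under any deterministic change of time, such as one caused by a varying population size.

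### 2.3. The natural coupling

Rank the edges of the random cactus by their clocks. The *ranked cactus* determines the jump chain, and it has law $w(\omega)/((n-1)!\,(\alpha)_{n-1})$.

We delete the largest vertex by undoing its insertion. If this fuses two edges, the new edge keeps the larger of the two clocks when $\alpha>1$, and the smaller when $\alpha\le1$.

**Proposition 2.5.** *Deleting $n+1$ from the ranked random cactus on $[n+1]$ gives the ranked random cactus on $[n]$. The jump chain of the latter is the restriction to $[n]$ of that of the former, with repetitions removed.*

*Proof.* Fix a ranked cactus on $[n]$ and add up the weight factors of its preimages. The edge created by a new loop or by an extension of the stem may take any of $n$ ranks. If the edge of rank $i$ is subdivided, either half may keep its clock. The other half then has $i$ possible ranks when $\alpha>1$, and $n-i$ when $\alpha\le1$. In both cases the subdivisions contribute $\sigma n(n-1)$. The total factor is $n(n-1+\alpha)$, which is the ratio of the normalizing constants. This proves the first claim.

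The vertex $n+1$ has no descendants and never absorbs another vertex. If it forms a loop or an end of the stem, it has no effect on the others. If it subdivides an edge, the two halves act on the other vertices as a single edge. That edge is cut when both halves have rung if $\alpha>1$, and when either has rung if $\alpha\le1$. $\square$

## 3. Applications

### 3.1. The cactus and the block containing 1

Recall the Chinese restaurant process with parameters $(\sigma,\alpha)$; see [23, Chapter 3]. When $m$ customers occupy $K_m$ tables, the next one joins a given table of size $i$ with probability $(i-\sigma)/(m+\alpha)$. A new table is opened with probability

$$\frac{\alpha+\sigma K_m}{m+\alpha}.\tag{3.1}$$

The parameters $(0,\gamma)$ give the Ewens partition with parameter $\gamma$.

Seat the integers $2,3,\dots$ in a $(\sigma,\alpha)$ restaurant. Let $E_1,E_2,\dots$ be standard exponential variables. For $\alpha\ne1$, let $\xi$ be a Poisson counting process of rate

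$$\theta=\alpha/\sigma .$$

All these objects are independent. If $j$ sits at the $i$th table, set

$$
T_j^*=\begin{cases}\xi(E_i),&\alpha<1,\\ -E_i,&\alpha=1,\\ -\xi(E_i),&\alpha>1.\end{cases}
$$

**Theorem 3.1.**

(i) *The arrays $(\mathbf 1\{T_i\le T_j\})_{i,j\ge2}$ and $(\mathbf 1\{T_i^*\le T_j^*\})_{i,j\ge2}$ have the same law.*

(ii) *Partition $\{2,\dots,n\}$ according to the values of $T_j$. A given partition with block sizes $m_1,\dots,m_l$ has probability*

$$\frac{\alpha^l}{(\alpha)_{n-1}}\prod_{i=1}^l(m_i-1)!\,.$$

*Consequently, the frequency of the block containing $1$ grows only by jumps, and its ranked jumps have the Poisson–Dirichlet law with parameters $(0,\alpha)$.*

(iii) *Let $\Lambda$ be any probability measure on $[0,1]$. If the partition in* (ii) *is, for every $n$, an Ewens partition with a fixed parameter $\gamma>0$, then $\gamma\le2$ and $\Lambda$ is* Beta$(2-\gamma,\gamma)$.

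For $\alpha=1$, statements (i) and (ii) follow from Pitman's description [22] of this block by a Dirichlet process.

*Proof of Theorem 3.1.* (i) Fix $n$. The array does not depend on the clock, so we may use Theorem 2.2. Call a vertex other than $1$ a *head* if it lies on the stem or on a cycle based at $1$. A head together with its descendants forms a *table*.

In the growth of the cactus, a table of size $i$ receives the next vertex with total factor $i(1-\sigma)+(i-1)\sigma=i-\sigma$. Every other insertion creates a head. The tables thus form a $(\sigma,\alpha)$ restaurant. If $\alpha=1$, each head is a loop, and its table joins $1$ when that loop rings. This settles the case $\alpha=1$.

Let $\alpha\ne1$, and condition on the tables. By the form of $w$, an arrangement of the heads with $c$ cycles has probability proportional to $((1-\sigma)/\sigma)^c$. Assign one edge to each head: on a cycle, the edge pointing to it, and on the stem, its edge in the direction of $1$. The clocks so assigned to the heads are i.i.d. and independent of the arrangement.

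If $\alpha<1$, then $(1-\sigma)/\sigma=\theta$. The cycles form an Ewens partition of the heads with parameter $\theta$, and each cycle joins $1$ at its smallest clock.

If $\alpha>1$, a cycle joins $1$ at its largest clock. A head on the stem joins $1$ at the largest clock between itself and $1$. Condition on the clocks, and read each half of the stem outward from $1$. Break it just before each new maximum of the clocks, and close the pieces into cycles. This is Foata's bijection between the linear orders of a set and its permutations. The arrangements of the heads thereby correspond to permutations with cycles of three kinds: left, right and original. Their respective weights are $1$, $1$ and $(1-\sigma)/\sigma$, with sum $\theta$. So the cycles again form an Ewens partition with parameter $\theta$, independent of the clocks. Each of them joins $1$ at its largest clock.

In both cases every table joins $1$ together with its head. Measure the size of a cycle by its number of heads. The cycles then arrive in size-biased order if $\alpha<1$, and in the reverse of that order if $\alpha>1$.

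On the other hand, the conditional law of $\xi(E_1)$ given $\xi$ is a stick-breaking sequence with independent Beta$(1,\theta)$ factors. A sample from this sequence, grouped by equal values and listed by increasing value, is an Ewens partition with parameter $\theta$ in size-biased order [8]. This proves (i).

(ii) The case $\alpha=1$ is immediate. Otherwise, the tables of a $(\sigma,\alpha)$ restaurant are grouped by an independent $(0,\theta)$ restaurant. The result is an Ewens partition, by a special case of Pitman's coagulation formula [22] that we check directly. Suppose there are $K$ tables in all. A group with $m$ customers and $i$ tables receives the next customer with weight

$$(m-i\sigma)+(\alpha+\sigma K)\frac{i}{\theta+K}=m.$$

A new group is created with weight $(\alpha+\sigma K)\theta/(\theta+K)=\alpha$. The groups therefore form a $(0,\alpha)$ restaurant. The last assertion of (ii) follows because the frequency of the block of $1$ is the limiting empirical distribution function of the exchangeable sequence $(T_j)_{j\geq 2}$.

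(iii) Write $\lambda_{j,k}$ and $\Lambda_j$ for the rates associated with the given measure. The times $T_2,\dots,T_n$ are distinct exactly when every merger is binary and involves the block of $1$. Hence

$$\prod_{j=2}^n\frac{(j-1)\lambda_{j,2}}{\Lambda_j}=\frac{\gamma^{n-1}}{(\gamma)_{n-1}},\qquad\text{so that}\qquad \frac{(j-1)\lambda_{j,2}}{\Lambda_j}=\frac{\gamma}{\gamma+j-2}.$$

The mergers that are visible on $[j]$ but not on $[j-1]$ are those of a pair containing $j$. Thus $\Lambda_j-\Lambda_{j-1}=(j-1)\lambda_{j,2}$. With $\Lambda_2=1$, this gives $\Lambda_j=(\gamma+1)_{j-2}/(j-2)!$ and

$$\int(1-x)^i\,\Lambda(dx)=\lambda_{i+2,2}=\frac{(\gamma)_i}{(i+1)!},\qquad i\ge0.$$

The case $i=1$ forces $\gamma\le2$, and these moments identify $\Lambda$. $\square$

### 3.2. The set of records

By Theorem 3.1(i), for every $\alpha$ the set $\mathcal T$ has the law of the set of strict upper record times of $(T_j^*)$. For $\alpha\ge1$, this set is an independent thinning of the times at which tables are opened.

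**Theorem 3.2.** *Let $\alpha\in[1,2]$. Let $(K_m)$ be the Markov chain defined by* (3.1)*, with $K_0=0$. Independently, let $I_1,I_2,\dots$ be independent Bernoulli variables with*

$$\mathbb P(I_k=1)=\frac{\alpha}{k\,(\alpha+\beta(k-1))}.$$

*Then $\mathcal T$ has the law of $\{m+1:\ m\ge1,\ K_m>K_{m-1},\ I_{K_m}=1\}$. In particular, $|\mathcal T|$ is distributed as $\sum_kI_k$. For $2\le m\le n$, the samples $[m]$ and $[n]$ have the same most recent common ancestor with probability*

$$
\mathbb P(\tau^m=\tau^n)=\mathbb E\left[\frac{K_{m-1}\,(\alpha+\beta K_{n-1})}{K_{n-1}\,(\alpha+\beta K_{m-1})}\right].\tag{3.2}
$$

For $\alpha=2$ we have $K_m=m$. The records are then independent, in agreement with Pfaffelhuber and Wakolbinger [21], and (3.2) is the formula of Saunders, Tavaré and Watterson [26]. Eldon and Freund [10] studied this probability for $\alpha=1$, and its limit as $n\to\infty$ for $\alpha>1$.

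*Proof of Theorem 3.2.* Only a customer who opens a table can set a record. Let $I_k$ indicate that the $k$th table does so. These variables are independent of the restaurant. If $\alpha=1$, they are the record indicators of an i.i.d. continuous sequence, hence independent with means $1/k$.

Let $\alpha>1$ and $M_k=\min(E_1,\dots,E_k)$. Then $I_{k+1}=1$ exactly when $E_{k+1}<M_k$ and $\xi$ jumps between these two points. The variables $I_1,\dots,I_k$ are functions of $(E_i-M_k)_{i\le k}$ and of the increments of $\xi$ after $M_k$. By lack of memory, these are independent of $(M_k,\xi|_{[0,M_k]},E_{k+1})$, which determines $I_{k+1}$. So the $I_k$ are independent.

Given $E_{k+1}<M_k$, the difference $M_k-E_{k+1}$ is exponential of rate $k$. Hence

$$\mathbb P(I_{k+1}=1)=\frac1{k+1}\cdot\frac{\theta}{\theta+k}=\frac{\alpha}{(k+1)(\alpha+\beta k)}.$$

Finally,

$$\mathbb P(I_k=0)=\frac{(k-1)(\alpha+\beta k)}{k\,(\alpha+\beta(k-1))}.$$

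The product over $K_{m-1}<k\le K_{n-1}$ telescopes, and gives (3.2). $\square$

### 3.3. The last coalescence

Put $a_n=(\alpha)_{n-1}/n!$.

**Theorem 3.3.** *List the blocks involved in the last coalescence of $\Pi^n$ in uniform random order. For $k\ge2$ and $n_1+\dots+n_k=n$, their sizes are $(n_1,\dots,n_k)$ with probability*

$$
\frac{\varphi_k}{k!\,a_n}\int_0^\infty e^t\prod_{i=1}^kp_{n_i}(t)\,dt.\tag{3.3}
$$

*If $\alpha<1$, remove a largest block from the list. The remaining sizes converge in law as $n\to\infty$, and the limit equals $(m_1,\dots,m_{k-1})$ with probability*

$$
\frac{\varphi_k}{(k-1)!}\int_0^\infty(1-e^{-t})^{\theta}\prod_{i=1}^{k-1}p_{m_i}(t)\,dt.\tag{3.4}
$$

Summing (3.4) over the sizes and substituting $x=f_t(1)$ gives

$$\frac{\varphi_k}{(k-1)!}\int_0^1\frac{x^{k-1}}{A(x)}\,dx,$$

which is the law found in [15, Theorem 3.5]. For $\alpha\ge1$ the sizes are no longer tight, and their asymptotics are studied in [14] and [4].

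*Proof of Theorem 3.3.* The last partition before absorption is $\pi$ with probability $\lambda_{k,k}G(\pi)$, and $\alpha(k-1)!\,\lambda_{k,k}=\varphi_k$. There are $n!/\prod n_i!$ ordered partitions with the given sizes, and each ordering has probability $1/k!$. So (3.3) follows from (2.5).

Let $\alpha<1$. By (2.4), $H_m(t):=e^tp_m(t)/a_m$ is the probability that $\widehat\Pi^m$ is absorbed by time $t$. Differentiating (2.2) gives

$$
\sum_{m\ge0}\frac{(\alpha)_m}{m!}H_{m+1}(t)z^m=e^tf_t'(z)=\bigl(e^{-t}+(1-e^{-t})(1-z)^{-\sigma}\bigr)^{\theta}.
$$

For $t>0$, this function is holomorphic on $\mathbb C\setminus[1,\infty)$ and equivalent to $C(1-z)^{-\alpha}$ as $z\to1$, with $C=(1-e^{-t})^\theta$. The coefficients of such a function are equivalent to $C(\alpha)_m/m!$, by the transfer theorem [11]; see also [12, Corollary VI.1]. Thus $H_m(t)\to(1-e^{-t})^\theta$.

Fix $m_1,\dots,m_{k-1}$ and put $m=n-\sum m_i$. For large $n$, the probability in question is

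$$\frac{\varphi_k}{(k-1)!}\,\frac{a_m}{a_n}\int_0^\infty H_m(t)\prod_{i=1}^{k-1}p_{m_i}(t)\,dt.$$

Since $a_m/a_n\to1$ and $p_{m_i}(t)\le a_{m_i}e^{-t}$, dominated convergence gives (3.4).

It remains to check that no mass is lost. We have $\varphi'(z)=\theta((1-z)^{-\sigma}-1)$ and $(1-f_t(1))^\sigma=1-e^{-t}$. The limits therefore add up to

$$\int_0^\infty(1-e^{-t})^\theta\,\varphi'(f_t(1))\,dt=\int_0^\infty\theta e^{-t}(1-e^{-t})^{\theta-1}dt=1.\qquad\square$$

### 3.4. The site frequency spectrum

In this subsection, lengths are measured with the original clock. Let $\nu$ be the measure on $[0,1]$ with density

$$
\rho(v)=\frac{\sigma\sin\pi\sigma}{\pi}\,\frac{v^{\sigma-1}(1-v)^{\sigma-1}}{v^{2\sigma}-2v^\sigma(1-v)^\sigma\cos\pi\sigma+(1-v)^{2\sigma}}
$$

and an additional atom of mass $\sigma$. The atom is at $1$ if $\alpha>1$ and at $0$ if $\alpha<1$. For $\alpha=1$ the density reads

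$$\rho(v)=\frac{1}{v(1-v)\bigl(\pi^2+\log^2\frac{1-v}{v}\bigr)}.$$

**Lemma 3.4.** *The measure $\nu$ is a probability measure, and*

$$\int\frac{\nu(dv)}{1-zv}=R(z):=\frac{\beta z}{(1-z)\bigl(1-(1-z)^\beta\bigr)},\qquad |z|<1.$$

The proof is in the Appendix. Let $X=BV$, where $B$ and $V$ are independent, $B$ is Beta$(1,\alpha)$ distributed and $V$ has law $\nu$.

**Theorem 3.5.** *For $1\le b<n$,*

$$
\mathbb E\ell_{n,b}=\binom nb\,\mathbb E\bigl[X^{b-1}(1-X)^{n-b-1}\bigr].\tag{3.5}
$$

*Equivalently, for $z,w\in[0,1)$,*

$$
\sum_{b,m\ge1}b\,m\,a_{b+m}\,\mathbb E\ell_{b+m,b}\;z^{b-1}w^{m-1}
=\frac{\alpha\beta}{(1-z)(1-w)^2}\cdot\frac{w-z}{(1-z)^{\beta}-(1-w)^{\beta}}.\tag{3.6}
$$

For $\alpha=2$ this is the classical value $2/b$. Whenever $1/\beta$ is an integer, the last fraction in (3.6) is a finite sum of products of powers, and no integral remains. For instance, $\alpha=3/2$ gives

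$$
\mathbb E\ell_{n,b}=\frac34\,\frac{n!}{(3/2)_{n-1}}\left[\frac{(1/2)_{b-1}}{b!}+\frac{(3/2)_{n-b-1}}{b\,(n-b)!}\right].
$$

The function $R$ is the renewal generating function of the fixation line [15, Proposition 2.6], and $\mathbb EX^{n-2}=\mathbb P(n\in\mathcal T)$. Since the entries with $b=n-1$ determine the mean spectrum [27], there is a second route to (3.5), through Lemma 3.4 and [15]. For the second moments below we use the Green function on partitions.

*Proof of Theorem 3.5.* Put $m=n-b$. Sum (2.5) over the choice of a block of size $b$ and of a partition of the other $m$ points into $k-1$ blocks. Over the latter partitions, $(k-1)!\prod n_i!\,p_{n_i}(t)$ adds up to $m!\,[w^m]f_t(w)^{k-1}$, where $[w^m]$ extracts a coefficient. Summing over $k$, we get

$$
a_n\,\mathbb E\ell_{n,b}=\alpha\int_0^\infty e^t\,p_b(t)\,[w^m]\frac1{1-f_t(w)}\,dt.
$$

All terms are nonnegative. With $r=e^{-t}$, the left side of (3.6) is therefore

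$$
\alpha A'(z)A'(w)\int_0^1\bigl(1+\beta rA(z)\bigr)^{-1/\beta-1}\bigl(1+\beta rA(w)\bigr)^{1/\beta-1}dr.
$$

The integrand equals

$$\frac1{A(w)-A(z)}\,\frac{d}{dr}\left(\frac{1+\beta rA(w)}{1+\beta rA(z)}\right)^{1/\beta}.$$

The power is $1$ at $r=0$ and $(1-z)/(1-w)$ at $r=1$. We obtain

$$\frac{\alpha A'(z)A'(w)\,(w-z)}{(1-w)\,(A(w)-A(z))},$$

which is the right side of (3.6), because $A'(z)=(1-z)^{-\alpha}$.

Next, $\mathbb EB^i=i!/(\alpha+1)_i$, so Lemma 3.4 gives $\mathbb E(1-zX)^{-\alpha-1}=R(z)$. Insert the right side of (3.5) into the left side of (3.6). For small $z$ and $w$, the result is

$$\alpha\,\mathbb E\bigl(1-zX-w(1-X)\bigr)^{-\alpha-1}=\frac{\alpha}{(1-w)^{\alpha+1}}\,R\Bigl(\frac{z-w}{1-w}\Bigr).$$

This is again the right side of (3.6). Comparing coefficients proves (3.5). $\square$

For the second moments, define the following polynomials in $X$:

$$Q_t(i,j)=[y^iz^j]\,\frac1{1-Xf_t(y)-(1-X)f_t(z)},$$

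with $Q_t(i,j)=0$ if an index is negative. Note that $Q_t(i,j)$ is divisible by $X$ if $i\ge1$, and by $1-X$ if $j\ge1$.

**Corollary 3.6.** *For $1\le b,c<n$, we have $\mathbb E[\ell_{n,b}\ell_{n,c}]=M(b,c)+M(c,b)$, where*

$$
M(b,c)=\frac{\alpha}{a_n}\int_0^\infty e^tp_b(t)\;\mathbb E\left[\frac{Q_t(c-b,\,n-c)}{1-X}+\frac{Q_t(c,\,n-b-c)}{X}\right]dt.
$$

*Proof.* Write $\ell_{n,b}\ell_{n,c}$ as a double integral over two times. Let $M(b,c)$ be the mean of the part in which the block of size $b$ is observed first. Suppose that the state at the earlier time is $\pi$, with $k$ blocks, and let $J$ be a union of $j<k$ of them. By (3.5) and exchangeability, the expected later time during which $J$ is a block is $\mathbb E[X^{j-1}(1-X)^{k-j-1}]$. By the Markov property, $M(b,c)$ is the sum of $G(\pi)$ times this quantity over $\pi$, over the blocks $I$ of $\pi$ of size $b$, and over the unions $J$ of size $c$.

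Suppose that $I\subset J$. Let $i$ and $l$ count the blocks in $J\setminus I$ and in $[n]\setminus J$, so that $k-1=i+l$. By (2.5), these terms contribute

$$
\frac{\alpha}{a_n}\int_0^\infty e^tp_b(t)\binom{i+l}{i}\,\mathbb E\bigl[X^i(1-X)^{l-1}\bigr]\,[y^{c-b}z^{n-c}]\,f_t(y)^if_t(z)^l\,dt.
$$

Summing over $i$ and $l$ gives the first term of the formula.

Otherwise $I$ and $J$ are disjoint. Let $i$ and $l$ count the blocks in $J$ and in $[n]\setminus(I\cup J)$. The weight is now $X^{i-1}(1-X)^l$, and the coefficient is that of $y^cz^{n-b-c}$. This gives the second term. $\square$

## Appendix

*Proof of Lemma 3.4.* With $u=1-1/y$, put

$$C(y)=\frac{R(1/y)}{y}=\frac{\beta}{y(y-1)(1-u^\beta)}.$$

For $\beta=0$, the factor $\beta/(1-u^\beta)$ stands for $-1/\log u$. If $y\notin[0,1]$, then $u\notin(-\infty,0]$ and $u\ne1$. As $|\beta|\le1$, the denominator does not vanish. So $C$ is holomorphic on $\mathbb C\setminus[0,1]$. Uniformly in the direction of approach,

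$$
\lim_{y\to\infty}yC(y)=1,\qquad \lim_{y\to1}(y-1)C(y)=\max(\beta,0),\qquad \lim_{y\to0}yC(y)=\max(-\beta,0).
$$

Let $y$ approach $v\in(0,1)$ from above, and put $s=(1-v)/v$. Then $u^\beta\to s^\beta e^{i\pi\beta}$, and

$$
-\frac1\pi\operatorname{Im}C(v+i0)=\frac{\beta\sin\pi\beta}{\pi v(1-v)}\cdot\frac{s^\beta}{1-2s^\beta\cos\pi\beta+s^{2\beta}}=\rho(v).
$$

The last equality holds because the middle expression is even in $\beta$. The boundary values from below are the complex conjugates, and $\rho$ is nonnegative and integrable.

Apply Cauchy's formula to a contour that follows both sides of $[0,1]$ and turns around its endpoints along small circles. As the circles shrink, they contribute the atom of $\nu$, and the two sides contribute its density. Thus $C(y)=\int\nu(dv)/(y-v)$, which is the stated identity. Letting $y\to\infty$ shows that $\nu$ has mass one. $\square$
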